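\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\def\M{\overline{\mathrm M}}
\def\LM{\overline{\mathrm{LM}}}
\def\PP{\mathbb P}
\def\CC{\mathbb C}
\def\GG{\mathbb G}
\def\cO{\mathcal O}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cJ{\mathcal J}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cW{\mathcal W}
\def\cX{\mathcal X}
\def\Dc{D^b_{cusp}}
\def\de{\delta}
\def\SL{\mathrm{SL}}
\def\RHom{R\mathrm{Hom}}
\def\Aut{\mathrm{Aut}}

\begin{document}

\title{The cuspidal block of moduli of pointed rational curves}
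\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an $S_n$-invariant full exceptional collection in the cuspidal block of the derived category of $\M_{0,n}$, answering a question of Castravet and Tevelev. As a result, the spaces $\M_{0,n}$ carry full exceptional collections which are preserved by all permutations of the markings and by all forgetful maps. The main tool is a semi-orthogonal decomposition indexed by families of labelled rational tails.
\end{abstract}

\maketitle

\section{Introduction}

The moduli spaces $\M_{0,N}$ of stable rational curves marked by a finite set $N$ are related by two kinds of maps: one can permute the markings, and one can forget some of them. Our goal is to describe their derived categories in a way that respects both. The relevant notion was introduced by Castravet and Tevelev \cite{CT1}.

\begin{defn}
Let $\pi_j$ be the map that forgets the marking $j$. An object $F\in D^b(\M_{0,N})$ is {\em cuspidal} if $R\pi_{j*}F=0$ for all $j\in N$. Cuspidal objects form the {\em cuspidal block} $\Dc(\M_{0,N})$.
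\end{defn}

By \cite[Prop.~1.6]{CT1}, there is a semi-orthogonal decomposition (s.o.d.)
\begin{equation}\label{IE0}
D^b(\M_{0,N})=\bigl\langle\{\pi^*\Dc(\M_{0,L})\}_{L\subseteq N,\ |L|\ge4},\ \cO\bigr\rangle,
\end{equation}
where $\pi$ forgets $N\setminus L$. This leads to the following problem.

\begin{question}[{\cite[Question 1.5]{CT1}}]\label{Q}
Does $\Dc(\M_{0,n})$ have a full exceptional collection invariant under $S_n$?
\end{question}

The paper \cite{CT1} gives the answer for $n\le 6$ and solves the analogous problem for the Losev--Manin spaces $\LM_K$. Its sequel \cite{CT2} proves the conjecture of Manin and Orlov that $\M_{0,n}$ itself has an $S_n$-equivariant full exceptional collection. That proof does not go through the cuspidal block, and Question~\ref{Q} is stated there as an open problem. The answer is not a formal consequence of \cite{CT2}, because the orthogonal complement of an exceptional collection may contain no exceptional objects even when the ambient category has a full one \cite{Ku}. The K-theory of the cuspidal block was studied by Choi, Kiem and Lee \cite{CKL}, and cuspidal blocks of some toric relatives of $\LM_K$ by Sanchez \cite{Sa}.

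\begin{thm}\label{main}
For every $n\ge4$, the category $\Dc(\M_{0,n})$ has an $S_n$-invariant full exceptional collection.
\end{thm}

Combining this with \eqref{IE0}, we obtain collections on all the spaces at once.

\begin{cor}\label{FI}
There are full exceptional collections $\mathbb E_N$ in $D^b(\M_{0,N})$, for all finite sets $N$ with $|N|\ge3$, with the following property. For every injection $L\hookrightarrow N$, pull-back along the induced map $\M_{0,N}\to\M_{0,L}$ takes $\mathbb E_L$ into $\mathbb E_N$.
\end{cor}

Here a collection is {\em invariant} if the group permutes the isomorphism classes of its objects. We do not discuss linearizations. The case of bijections in Corollary~\ref{FI} gives a new and much shorter proof that $\M_{0,n}$ has an invariant full exceptional collection. From \cite{CT2} we use only its model case, the GIT quotient of an odd number of points on $\PP^1$.

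\medskip

We now describe the collection. A {\em label} of a set $J$ is an integer $\nu$ with $2\le\nu\le|J|-1$. Let $\M_{m,K}^{\,\rm hl}$ be the Hassett space with $m$ points of weight $1$ and a set $K$ of points of very small weight. Its cuspidal block is taken with respect to the points of $K$ only.

\begin{thm}\label{structure}
Let $|N|=n\ge4$. Then $\Dc(\M_{0,N})$ has an s.o.d.\ with the following components, which are permuted by $S_N$.
\begin{enumerate}
\item One $S_N$-invariant exceptional object $E_l$ for each $l\equiv n\pmod 2$ with $0\le l\le n-4$.
\item One component for each family of $m\ge2$ disjoint labelled subsets of $N$ whose complement $K$ satisfies $(m,|K|)\ne(2,1)$. It is generated by one exceptional sheaf if $(m,|K|)=(2,0)$, and otherwise it is equivalent to $\Dc(\M_{m,K}^{\,\rm hl})$.
\end{enumerate}
The stabilizer of a family acts on its component through $S_m\times S_K$.
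\end{thm}

Since $\M_{2,K}^{\,\rm hl}=\LM_K$, Theorem~\ref{main} follows from Theorem~\ref{structure}, the main theorem of \cite{CT1} and the next result.

\begin{thm}\label{heavylight}
For $m\ge3$, the category $\Dc(\M_{m,K}^{\,\rm hl})$ has an $(S_m\times S_K)$-invariant full exceptional collection.
\end{thm}

\begin{ex}
For $n=4,\ldots,9$ the collection has $1,1,12,72,591,5575$ objects. For $n=9$ there are three objects $E_l$. The families with subsets of sizes $(3,6)$, $(4,5)$, $(3,3)$, $(3,4)$ and $(3,3,3)$ contribute $336$, $756$, $1680$, $2520$ and $280$ objects. These totals agree with \eqref{IE0} and the Euler characteristics $2,7,34,213,1630,14747$ of the spaces $\M_{0,n}$.
\end{ex}

As in \cite{BM,CT2}, we simplify the moduli space by lowering weights. The difficulty is that forgetful maps between Hassett spaces need not be flat, and then pull-back along a blow-up does not preserve cuspidal objects. We therefore contract at once a whole system of tails that is closed under adding points of $K$. The resulting pieces are ordered first by label and only then by the size of the tail (Section~\ref{tails}). The line bundles that we attach to tails, and the idea of this lexicographic order, come from the Losev--Manin case in \cite{CT1}. Section~\ref{reduction} reduces Theorem~\ref{heavylight} to an even number of points of equal weight, a case treated in Section~\ref{balanced}. The objects $E_l$ are constructed in Section~\ref{central} by descent from the universal curve.

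\section{Line bundles on moduli of tails}\label{prelim}

We work over $\CC$, and from now on all functors are derived. We will often use the following observation. Suppose that a finite group permutes the components of an s.o.d., and that each component has a full exceptional collection invariant under its stabilizer. Then the whole category has an invariant full exceptional collection.

\subsection{Hassett spaces}
We recall some facts from \cite{Ha}. Give the points of $N$ weights in $(0,1]$ with sum greater than $2$. A subset is {\em heavy} if its weight is greater than $1$. If $J$ and $N\setminus J$ are heavy, the Hassett space has a boundary divisor
$$i_J:\ \de_J=T_J\times Z_J\hookrightarrow M,$$
with normal bundle $(-\psi)\boxtimes(-\psi)$. Here $T_J$ is marked by $J$ and a {\em root} of weight $1$, the space $Z_J$ is marked by $N\setminus J$ and a point of weight $1$, and $\psi$ is the cotangent class at the new point. Distinct divisors $\de_J$ and $\de_{J'}$ meet transversally if $J$ and $J'$ are nested, are disjoint or cover $N$. Otherwise they do not meet.

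Lowering weights gives a reduction map. It is a composition of blow-ups, one for each $J$ with $|J|\ge3$ that stops being heavy, and the corresponding center is smooth of codimension $|J|-1$. A boundary divisor that exists on the target pulls back to the divisor with the same name. An example is the Kapranov map $\kappa:T_J\to\PP^{|J|-2}$, with $\kappa^*\cO(1)=\psi$. Its exceptional divisors are the $\de_{J'}$ with $J'\subsetneq J$ heavy and $|J'|\ge3$.

\begin{notn}
Let $N=P\sqcup K$. Let $w$ be weights on $P$ such that no subset with at least two elements has weight exactly $1$. We write $M(w;K)$ for the Hassett space in which the points of $K$ are {\em light}, i.e.\ have very small weight. We assume that $w(P)>2$, or that $w=(1,1)$ and $|K|\ge2$. Until Section~\ref{central}, {\em cuspidal} always means killed by $\pi_{j*}$ for all $j\in K$, both on $M(w;K)$ and on $\M_{0,N}$.
\end{notn}

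On both kinds of spaces the maps $\pi_j$ for $j\in K$ are universal curves. A reduction map $\rho$ between two such spaces contracts subtrees in the fibers of $\pi_j$, so flat base change gives $\pi_{j*}\rho^*=\rho^*\pi_{j*}$. Thus both $\rho^*$ and $\rho_*$ preserve cuspidal objects.

The inclusion--exclusion principle \cite[Thm.~3.5]{CT1} applies to these maps, as it does to $\M_{0,n}$. If $w(P)>2$, it gives
\begin{equation}\label{IE}
D^b(M(w;K))=\langle\pi^*\Dc(M(w;L))\rangle_{L\subseteq K}.
\end{equation}
For $\LM_K=M(1,1;K)$, the terms with $|L|\le1$ are replaced by $\cO$ \cite[Prop.~1.8]{CT1}. The objects killed by $\pi_{j*}$ for all $j\in K_0$ are generated by the terms with $L\supseteq K_0$. In particular, the cuspidal block is admissible, and it generates the derived category together with the images of the $\pi_j^*$.

We use two further results.

\begin{thm}[{\cite[Thm.~1.10]{CT1}}]\label{LM}
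For $|K|\ge2$, the category $\Dc(\LM_K)$ has an $(S_2\times S_K)$-invariant full exceptional collection.
\end{thm}

Let $V_l$ be the irreducible representation of $\SL_2$ of dimension $l+1$. For a set $E$ of markings, let $\cO(E)$ be the exterior product of $\cO(1)$ over the factors of $(\PP^1)^N$ indexed by $E$.

\begin{thm}[{\cite[Thm.~1.2]{CT2}}]\label{odd}
On the symmetric GIT quotient $\Sigma_{2r+1}$ of $(\PP^1)^{2r+1}$, the vector bundles $V_l\otimes\cO(E)$ such that $l+|E|$ is even and
$$l+\min(|E|,2r+1-|E|)\le r-1$$
form a full exceptional collection.
\end{thm}

\subsection{Tails}
We consider reduction maps $\rho:M\to M'$ of two kinds.
\begin{itemize}
\item[(I)] $M=\M_{0,P\sqcup K}$ and $M'=M(1,\ldots,1;K)$.
\item[(II)] $M=M(w;K)$ and $M'=M(w';K)$ with $w'(P)>2$. The subsets that stop being heavy are exactly the sets $I\cup K'$ with at least two elements, where $K'\subseteq K$ is arbitrary and $I$ runs over a family of non-empty subsets of $P$, called {\em cores}. No core contains another one.
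\end{itemize}
A {\em tail} is a subset that is heavy for $M$ but not for $M'$. In case (I), the tails are the subsets of $K$ with at least two elements. In both cases, a heavy subset of a tail is a tail, and adding a point of $K$ to a tail gives a tail. Two tails never cover $N$. The spaces $T_J$ attached to tails are called {\em tail spaces}.

\begin{defn}
For a tail $J$ and an integer $\nu\ge2$, define a line bundle on $T_J$ by
$$G_J^\nu=\cO\Bigl(-(|J|-\nu)_+\,\psi+\sum_{J'\subsetneq J}(|J'|-\nu)_+\,\de_{J'}\Bigr).$$
The sum is over tails, and $x_+=\max(x,0)$. This bundle is trivial for $\nu\ge|J|$.
\end{defn}

On a Losev--Manin space these are the bundles $G_a^\vee$ of \cite{CT1}, with $a=|J|-\nu$.

\begin{lemma}\label{G}
Let $\nu$ be a label of a tail $J$.
\begin{enumerate}
\item For a tail $J'\subsetneq J$, the restriction of $G_J^\nu$ to $\de_{J'}$ is the exterior product of $G_{J'}^\nu$ and a line bundle.
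\item We have $\kappa_*G_J^\nu=\cO(\nu-|J|)$. If $\mu>\nu$, then $\RHom(G_J^\mu,G_J^\nu)=0$. If $\mu\ge\nu$ is a label, then $\RHom(G_J^\mu(\psi),G_J^\nu)=0$.
\item $\pi_{j*}G_J^\nu=0$ for every $j\in J\cap K$.
\item Let $j\in K\setminus J$. The line bundle $\pi_j^*G_J^\nu(-\de_J)$ on $T_{J\cup j}$ has a filtration. One factor is $G_{J\cup j}^{\nu+1}$, and the others are exterior products of $G_{J'}^\nu$ and a line bundle on divisors $\de_{J'}$ with $J'\subsetneq J$ and $|J'|>\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the factor $T_{J'}$, the divisor $\de_{J'}$ restricts to $-\psi$, and $\de_{J''}$ restricts to $\de_{J''}$ for $J''\subsetneq J'$. All the other terms are trivial on this factor.

(2) Contracting the exceptional divisors one at a time shows that
\begin{equation}\label{push}
\kappa_*\cO\Bigl(-b\psi+\sum m_{J'}\de_{J'}\Bigr)=\cO(-b)\quad\text{if } 0\le m_{J'}\le|J'|-2.
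\end{equation}
This applies to $G_J^\nu$. It also applies to $G_J^\nu\otimes(G_J^\mu)^{-1}$ and to its twist by $-\psi$. Under our assumptions these two bundles have $1\le b\le|J|-2$, so they are acyclic.

(3) We use the formulas $\pi_j^*\psi=\psi-\de_{J\setminus j}$ and $\pi_j^*\de_{J'}=\de_{J'}+\de_{J'\cup j}$. They show that, up to a pull-back under $\pi_j$, the bundle $G_J^\nu$ is
$$\cO\Bigl(-\de_{J\setminus j}-\sum_{J'\subsetneq J\setminus j,\ |J'|\ge\nu}\de_{J'}\Bigr).$$
On a fiber of $\pi_j$ it has total degree $-1$, and it has degree $0$ or $-1$ on each side of each node.

Any line bundle with these degrees is acyclic. Indeed, a connected subcurve meeting the rest of the fiber in $k$ points has degree at most $k-1$. So no non-zero section on it vanishes at those $k$ points. Hence $h^0=0$, and the Euler characteristic is $0$.

(4) The same formulas give
$$\pi_j^*G_J^\nu(-\de_J)=G_{J\cup j}^{\nu+1}\Bigl(\sum_{J'\subsetneq J,\ |J'|>\nu}\de_{J'}\Bigr).$$
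Add the divisors $\de_{J'}$ in order of increasing $|J'|$, and compute each restriction as in (1).
\end{proof}

\section{The decomposition by labelled tails}\label{tails}

Fix $\rho:M\to M'$ of kind (I) or (II). A {\em family} $\cJ$ is a set of disjoint tails, each equipped with a label. The corresponding divisors intersect in a stratum
$$i_\cJ:\ \prod_{(J,\nu)\in\cJ}T_J\times Z_\cJ\hookrightarrow M.$$
The space $Z_\cJ$ has one new point of weight $1$ for each tail. Keep these new weights, and lower the others as in $M'$. This gives a reduction map $\rho:Z_\cJ\to Z'_\cJ$ of the same kind. For $A\in D^b(Z'_\cJ)$, set
$$\Phi_\cJ(A)=i_{\cJ*}\Bigl(\mathop{\boxtimes}_{(J,\nu)\in\cJ}G_J^\nu\boxtimes\rho^*A\Bigr).$$
In particular, $\Phi_\emptyset=\rho^*$.

\begin{thm}\label{SOD}
The functors $\Phi_\cJ$ are fully faithful, and $\Dc(M)$ has an s.o.d.\ with components $\Phi_\cJ(\Dc(Z'_\cJ))$, one for each family $\cJ$.
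\end{thm}

We start with semi-orthogonality. For a labelled tail, let $\cD_{J,\nu}$ be the subcategory generated by $i_{J*}(G_J^\nu\boxtimes D^b(Z_J))$. We say that an object has {\em type $\mu$ along $J$} if its restriction to $\de_J$ lies in $G_J^\mu\boxtimes D^b(Z_J)$. By Lemma~\ref{G}(1) and transversality, objects of $\cD_{J,\nu}$ have type $\nu$ along every tail $J'\subsetneq J$.

\begin{lemma}\label{types}
The functor $i_{J*}(G_J^\nu\boxtimes-)$ is fully faithful. Moreover, let $B\in\cD_{J,\nu}$.
\begin{enumerate}
\item If $\mu>\nu$, and $F$ has type $\mu$ along $J$ or lies in $\cD_{J,\mu}$, then $\RHom(F,B)=0$.
\item If $\mu\le\nu$ and $F$ has type $\mu$ along $J$, then $\RHom(B,F)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $i_J^!F=i_J^*F\otimes((-\psi)\boxtimes(-\psi))[-1]$. The object $i_J^*i_{J*}C$ is an extension of $C$ and $C\otimes(\psi\boxtimes\psi)[1]$. All the claims now follow from adjunction, the K\"unneth formula and Lemma~\ref{G}(2).
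\end{proof}

Choose a linear order on labelled tails in which smaller labels come first and, for equal labels, larger tails come first. Write $\cJ<\cJ'$ if the first element of the symmetric difference of $\cJ$ and $\cJ'$ belongs to $\cJ$. This is a linear order on families.

\begin{lemma}\label{order}
If $\cJ<\cJ'$, then $\RHom(\Phi_{\cJ'}(A'),\Phi_\cJ(A))=0$.
\end{lemma}

\begin{proof}
Let $(J,\nu)\in\cJ$ be the first element of the symmetric difference. Set $B=\Phi_\cJ(A)\in\cD_{J,\nu}$ and $F=\Phi_{\cJ'}(A')$. Any $(J',\nu')\in\cJ'$ with $J\cap J'\ne\emptyset$ also lies in the symmetric difference, so it comes after $(J,\nu)$. There are four cases.

{\bf Case 1.} Some $J'$ contains $J$ or is equal to it. Then $\nu'>\nu$, and Lemma~\ref{types}(1) applies.

{\bf Case 2.} Some $J'$ is strictly contained in $J$. Then $B$ has type $\nu\le\nu'$ along $J'$, and $F\in\cD_{J',\nu'}$. Lemma~\ref{types}(2) applies to $J'$.

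{\bf Case 3.} Some $J'$ meets $J$ and the two are not nested. Then $B$ and $F$ have disjoint supports.

{\bf Case 4.} All $J'$ are disjoint from $J$. Then $Z_{\cJ'}\to Z'_{\cJ'}$ contracts $T_J$, so $F$ has type $|J|>\nu$ along $J$. Lemma~\ref{types}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SOD}]
Full faithfulness follows by applying Lemma~\ref{types} to one tail at a time. The components are admissible, and they are semi-orthogonal by Lemma~\ref{order}. They are cuspidal, because $\pi_j$ acts on a stratum through the factor that carries $j$, and we can use Lemma~\ref{G}(3).

Let $\cS$ be the subcategory generated by these components and the images of the $\pi_j^*$, for $j\in K$. A cuspidal object receives no maps from pull-backs. So it suffices to prove that $\cS=D^b(M)$, which we do by induction on $|N|$.

By Orlov's blow-up theorem \cite{Or}, $D^b(M)$ is generated by $\rho^*D^b(M')$ and the objects $i_{J*}(\kappa^*\cO(-a)\boxtimes B)$ with $J$ a tail and $1\le a\le|J|-2$. The cone of $\kappa^*\cO(-a)\to G_J^{|J|-a}$ is killed by $\kappa_*$. By Orlov's theorem for $\kappa$, this cone is generated by objects of the same form on smaller tails. Induction on $|J|$ shows that $D^b(M)$ is generated by $\rho^*D^b(M')$ and the categories $\cD_{J,\nu}$. The first of these lies in $\cS$ by \eqref{IE}.

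We show that $\cD_{J,\nu}\subseteq\cS$ by descending induction on $\nu$ and, for fixed $\nu$, by ascending induction on $|J|$. The space $Z_J$ has fewer markings than $M$. So its derived category is generated by its own components and by pull-backs $\pi_j^*B$ with $j\in K\setminus J$. The components of $Z_J$ give components of $M$.

For a pull-back we use the equality $\pi_j^{-1}(\de_J)=\de_J\cup\de_{J\cup j}$. It yields an exact triangle
\begin{equation}\label{triangle}
i_{J\cup j*}\bigl(\pi_j^*G_J^\nu(-\de_J)\boxtimes B\bigr)\to\pi_j^*\,i_{J*}(G_J^\nu\boxtimes B)\to i_{J*}(G_J^\nu\boxtimes\pi_j^*B).
\end{equation}
The middle term lies in $\cS$. By Lemma~\ref{G}(4), the first term is generated by $\cD_{J\cup j,\nu+1}$ and the $\cD_{J',\nu}$ with $J'\subsetneq J$. These lie in $\cS$ by induction, and hence so does the last term.
\end{proof}

We also need a version for a tail space $T_{J_0}$ itself, with cuspidality taken with respect to $J_0\cap K$. For a non-empty family $\cJ$ of tails strictly contained in $J_0$, define $\Phi_\cJ$ as before. Now $Z'_\cJ$ has weight $1$ at the root and at the new points, and all its other points are light. We omit the families that consist of a single tail $J_0\setminus j$.

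\begin{prop}\label{rooted}
Suppose that $|J_0|\ge3$ and $J_0\cap K\ne\emptyset$. Then $\Dc(T_{J_0})$ has an s.o.d.\ whose components are the exceptional line bundles $G_{J_0}^\nu$, for all labels $\nu$, and the categories $\Phi_\cJ(\Dc(Z'_\cJ))$.
\end{prop}

\begin{proof}
Regard $G_{J_0}^\nu$ as the component of the family $\{(J_0,\nu)\}$. It has type $\nu$ along every smaller tail. Two of these line bundles are semi-orthogonal by Lemma~\ref{G}(2). So the proof of Lemma~\ref{order} applies without change.

Orlov's theorem for $\kappa$ shows that $D^b(T_{J_0})$ is generated by $\cO$, the $G_{J_0}^\nu$ and the $\cD_{J,\nu}$ with $J\subsetneq J_0$. The bundle $\cO$ is a pull-back. For the $\cD_{J,\nu}$ we run the same double induction. If $|J_0\setminus J|\ge2$, then either $Z_J$ is a Losev--Manin space or Theorem~\ref{SOD} of kind (I) applies to it, and we use \eqref{triangle} as before. If $J=J_0\setminus j$, then $Z_J$ is a point, and we replace \eqref{triangle} by the exact sequence
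$$0\to\pi_j^*G_J^\nu(-\de_J)\to\pi_j^*G_J^\nu\to i_{J*}G_J^\nu\to0.\qedhere$$
\end{proof}

\section{Reduction to the balanced case}\label{reduction}

The following result is proved in the next section.

\begin{thm}\label{even}
Let $|P|=2r\ge4$, and let $t$ be slightly larger than $1/r$. Then $\Dc(M(t,\ldots,t;K))$ has an $(S_P\times S_K)$-invariant full exceptional collection.
\end{thm}

Assuming it, we prove a statement that contains Theorem~\ref{heavylight}.

\begin{thm}\label{general}
Suppose that $w(P)>2$ and that some point of $P$ has weight $1$. Then $\Dc(M(w;K))$ has a full exceptional collection invariant under $\Aut(w)\times S_K$.
\end{thm}

\begin{proof}
We argue by induction on $|P|+|K|$. Lower $w$ by scaling the weights of an $\Aut(w)$-invariant subset of $P$, keeping the total weight above $2$. Crossing one wall is a reduction map of kind (II). Its cores are the sets whose weight passes from at least $1$ to less than $1$. These are singletons when we begin to lower weights equal to $1$.

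In Theorem~\ref{SOD}, each $Z'_\cJ$ with $\cJ\ne\emptyset$ has fewer markings and has a point of weight $1$. So the induction hypothesis applies to it. It therefore suffices to treat the space at the end of the path. Write $P=H\sqcup O$, where $H$ is the set of points of weight $1$.

{\bf Case 1.} Suppose that $O=\emptyset$. Scale all the weights until their sum is slightly above $2$. If $|P|$ is even, we apply Theorem~\ref{even}.

If $|P|=2r+1$, we reach the $K$-fold fiber power of the universal $\PP^1$-bundle over $\Sigma_{2r+1}$. This bundle carries the invariant line bundle $\omega^r(\sum_{p\in P}x_p)$ of relative degree $1$, where the $x_p$ are the marked sections. So the cuspidal block is the twist of $D^b(\Sigma_{2r+1})$ by an invariant line bundle, and we apply Theorem~\ref{odd}.

{\bf Case 2.} Suppose that $O\ne\emptyset$ and $|H|\ge2$. Scale the weights on $O$ until these points are light. By \eqref{IE}, the cuspidal block with respect to $K$ is built from the categories $\Dc(M(1,\ldots,1;L))$ with $K\subseteq L\subseteq K\cup O$, and possibly $\cO$. These are covered by Case~1 if $|H|\ge3$ and by Theorem~\ref{LM} if $|H|=2$.

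{\bf Case 3.} Suppose that $|H|=1$. Scale the weights on $O$ until their sum is slightly above $1$. We reach the tail space $T_{O\cup K}$ with core $O$. If $K=\emptyset$, this is a projective space and we use Beilinson's collection. Otherwise we apply Proposition~\ref{rooted}, in which every $Z'_\cJ$ is a Losev--Manin space.
\end{proof}

\section{The balanced case}\label{balanced}

In this section we prove Theorem~\ref{even}. Let $Y=M(t,\ldots,t;K)$ and $n=2r+|K|$. The letter $R$ always denotes an $r$-element subset of $P$, and $R^c=P\setminus R$. The boundary divisors of $Y$ are the $\de_{R\cup K'}$ with $K'\subseteq K$.

\subsection{Windows}
Let $\cX$ be the stack quotient of the semistable locus of $(\PP^1)^P$ by $\SL_2$. Let $X$ be the GIT quotient, with its natural maps $g:\cX\to X$ and $f:Y\to X$. The closed points of $\cX$ with stabilizer $\GG_m$ are the points $z_R=z_{R^c}$, where $R$ sits at $0$ and $R^c$ sits at $\infty$.

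Fix one point of $R$ at $0$ and one point of $R^c$ at $\infty$. Let $u_1,\ldots,u_{r-1}$ be the coordinates of the other points of $R$, and let $v_1,\ldots,v_{r-1}$ be the inverse coordinates of the other points of $R^c$. Over a small affine neighborhood of $g(z_R)$, this identifies $\cX$ with $[\mathrm{Spec}\,\CC[u,v]/\GG_m]$. We use the word {\em local} for statements over such a neighborhood.

Let $\cO(j)$ be the local line bundle whose sections are generated by the monomials with $2(\deg_v-\deg_u)=j$. We say that it has weight $j$. Locally, every object of $D^b(\cX)$ has a minimal resolution by sums of the $\cO(j)$. The weights in this resolution are the weights of its derived fiber at $z_R$.

Let $\cG_l\subset D^b(\cX)$ consist of the objects on which $-1\in\SL_2$ acts by $(-1)^l$ and whose weights at all the points $z_R$ lie in $[-l,l]$.

\begin{lemma}\label{windows}
For $l\ge r-2$, the category $\cG_l$ has an $S_P$-invariant full exceptional collection.
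\end{lemma}

\begin{proof}
We first treat $\cG_{r-2}$ and $\cG_{r-1}$. Denote them by $\cG^{ev}$ and $\cG^{odd}$ according to parity. Add a point $x$ to $P$, and let $\pi:\hat\cX\to\cX$ be the $\PP^1$-bundle that records its position. Consider the subcategory
$$\cW=\langle\pi^*\cG^{ev},\ \pi^*\cG^{odd}\otimes\cO(1)\rangle\subset D^b(\hat\cX).$$

The quotient $\Sigma_{2r+1}$ is obtained from $\hat\cX$ by removing the disjoint strata where $R\cup x$ collides, and ignoring the generic stabilizer $\pm1$. Each stratum has $r$ conormal weights, all equal to $2$. At the fixed point of a stratum, $\cO(1)$ has weight $\pm1$. So the weights of all objects of $\cW$ at this point lie in one interval of length $2r-2$. Restriction to the semistable locus is fully faithful on objects whose weights lie in fixed intervals of length less than the sum of the conormal weights \cite{HL}. Hence $\cW\to D^b(\Sigma_{2r+1})$ is fully faithful.

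Let $V_l\otimes\cO(E)$ be a bundle from Theorem~\ref{odd}, and let $e=|E\cap P|$. The weights of $V_l\otimes\cO(E\cap P)$ at $z_R$ are bounded in absolute value by $l+\min(e,2r-e)\le r-1$. So the bundle lies in the first component of $\cW$ if $x\notin E$, and in the second if $x\in E$. These bundles therefore form a full exceptional collection in $\cW$. It splits into $S_P$-invariant full exceptional collections in the two components.

Now let $l\ge r$. For each $R$, let $N_R$ be the restriction of $\cO(-l)$ to the closed substack $\{u=0\}$, where $R$ collides. Then $\RHom(\cO(j),N_R)$ is $\CC$ for $j=-l$ and is $0$ for $j>-l$. The Koszul resolution of $N_R$ has weights from $-l$ to $-l+2(r-1)\le l-2$. The symmetric statements hold for $N_{R^c}$ at the weight $l$.

It follows that the $N_R$ are mutually orthogonal exceptional objects of $\cG_l$. For $F\in\cG_l$, the complex $\RHom(F,N_R)$ is dual to the weight $-l$ part of the fiber of $F$ at $z_R$. Thus $\cG_l=\langle\{N_R\},\cG_{l-2}\rangle$, and we conclude by induction on $l$.
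\end{proof}

\subsection{The boundary objects}
Fix $p_0\in P$. By lowering the weights slightly, we get two reduction maps $\rho^\pm:Y\to Y^\pm$ of kind (II). The cores of $\rho^+$ are the sets $R\not\ni p_0$, and the cores of $\rho^-$ are their complements. Each $Y^\pm$ is a fiber power of a $\PP^1$-bundle over a smooth GIT quotient of $(\PP^1)^P$. This quotient corresponds to an open substack $\cX^\pm\subset\cX$. For $R\not\ni p_0$, locally $\cX^+=\{v\ne0\}$ and $\cX^-=\{u\ne0\}$.

Let $A$ be an object on $\cX^\pm$ of the same parity as $n$. Then $A\boxtimes\cO(-1)^{\boxtimes K}$ descends to a cuspidal object $A^\pm$ on $Y^\pm$. Every cuspidal object on $Y^\pm$ has this form.

Any two tails of $\rho^+$ intersect, and $Z_J=T_{N\setminus J}$ is again a tail space. Apply Theorem~\ref{SOD} to $\rho^+$. Then apply Proposition~\ref{rooted} and Theorem~\ref{LM} to $T_{N\setminus J}$, or use Beilinson's collection if $N\setminus J=R^c$. We find that the cuspidal objects killed by $\rho^+_*$ have a full exceptional collection with two kinds of members.
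\begin{itemize}
\item[(a)] The push-forwards of $G_J^\nu\boxtimes A\boxtimes G_{J'}^{\nu'}$ from $T_J\times\LM_{K_0}\times T_{J'}$. Here $J\supseteq R$ and $J'\supseteq R^c$ are disjoint labelled tails with complement $K_0$, and $A$ runs over the collection of Theorem~\ref{LM}. Either $|K_0|\ge2$, or $K_0$ is empty and the middle factor is omitted.
\item[(b)] The sheaves $B_{R,\nu}=i_{R\cup K*}(G_{R\cup K}^\nu\boxtimes\cO)$, where $R\not\ni p_0$ and $\nu$ is a label of $R\cup K$.
\end{itemize}
Let $\mathbb S$ be the exceptional collection formed by the objects (a). Its description does not involve $p_0$, and the collection of Theorem~\ref{LM} is invariant under reversing the chain. So $\mathbb S$ is invariant under $S_P\times S_K$.

\subsection{Extending vector bundles}
Let $A$ be a vector bundle on $\cX$ of the same parity as $n$. The bundles $\rho^{+*}A^+$ and $\rho^{-*}A^-$ agree away from the boundary of $Y$. Let $\tilde A$ be the reflexive hull of their sum inside the sheaf of rational sections. Along each boundary divisor, we are adding the two lattices obtained by contracting one side of the node or the other. So the construction is independent of $p_0$ and is equivariant under $S_P\times S_K$.

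\begin{lemma}\label{local}
Work locally at $z_R$, with $R\not\ni p_0$. For $2\le\mu\le n-2$, let $L_\mu$ be the extension $\tilde A$ of $A=\cO(n-2\mu)$.
\begin{enumerate}
\item We have $L_\mu=\rho^{+*}A^+\bigl(\sum_{J\supseteq R}(|J|-\mu)_+\de_J\bigr)$, where $J$ runs over the sets $R\cup K'$. The same formula holds with $\rho^-$, $R^c$ and $n-\mu$ in place of $\rho^+$, $R$ and $\mu$.
\item $L_\mu$ is cuspidal. It has type $\mu$ along the tails containing $R$, and type $n-\mu$ along the tails containing $R^c$.
\item $\RHom(L_\mu,L_{\mu'})=\mathrm{Hom}(\cO(n-2\mu),\cO(n-2\mu'))$, in degree $0$.
\item $\RHom(L_\mu,S)=0$ for all $S\in\mathbb S$. Moreover, $\RHom(L_\mu,B_{R,\nu})$ is $0$ for $\mu>\nu$ and is $\CC$ for $\mu=\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the generic point of $\de_J$, where $J=R\cup K'$. In both contractions, the points of $K'$ stay away from $\infty$ and the other points of $K$ stay away from $0$. The bundle $\cO(-1)$ on $\PP^1$ has weight $1$ on the first chart and weight $-1$ on the second. So $A\boxtimes\cO(-1)^{\boxtimes K}$ has weight
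$$n-2\mu+|K'|-|K\setminus K'|=2k,\qquad k=|J|-\mu.$$
It is generated by $v_1^k$ in the model $Y^+$ and by $u_1^{-k}$ in the model $Y^-$. Since $u_1v_1$ is a local equation of $\de_J$, the second lattice is the first one twisted by $k\de_J$. This proves both formulas.

(2) The types are computed as in Lemma~\ref{G}(1). Let $j\in K$. Up to a pull-back under $\pi_j$, the twisting divisor in (1) is $\sum\de_{J\cup j}$, where the sum is over $J\not\ni j$ with $|J|\ge\mu$. So on the fibers of $\pi_j$, the bundle $L_\mu$ has total degree $-1$ and has degree $0$ or $-1$ on each side of each node. It is therefore acyclic on these fibers.

(3) By symmetry we may assume that $\mu'\le\mu$. By (1), the bundle $L_{\mu'}\otimes L_\mu^{-1}$ is the pull-back of $\cO(2\mu-2\mu')$ from $\cX^+$, twisted by the divisors $\de_J$ with coefficients between $0$ and $|J|-2$. As in \eqref{push}, the twist does not affect cohomology. The local cohomology of $\CC[u,v]$ along $\{v=0\}$ has only negative weights. So the cohomology of $\cO(2\mu-2\mu')$ on $\cX^+$ is equal to its space of sections on $\cX$.

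(4) For an object of kind (a) we have $\nu+\nu'\le n-2$. Hence $\mu>\nu$ or $n-\mu>\nu'$, and we apply Lemma~\ref{types}(1) to $J$ or to $J'$. The same lemma applies to $B_{R,\nu}$ if $\mu>\nu$. If $\mu=\nu$, then $n-\mu>r$, so $L_\mu$ restricts to $G_{R\cup K}^\nu\boxtimes\cO$ on $\de_{R\cup K}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}]
Let $\cA$ be the vector bundle on $\cX$ given by the representation $V_{n-4}$. Near each $z_R$ it is the sum of the $\cO(n-2\mu)$ with $2\le\mu\le n-2$. So $\tilde\cA$ is a cuspidal vector bundle on $Y$.

Following the approach of \cite{SVdB}, consider the sheaf of algebras $\Lambda=g_*\mathcal End(\cA)$ on $X$. The bundle $\cA$ generates $\cG_{n-4}$ locally over $X$, so $\cG_{n-4}$ is equivalent to the category of perfect $\Lambda$-modules. By Lemma~\ref{local}(3), we also have $f_*\mathcal End(\tilde\cA)=\Lambda$, with no higher direct images. Tensoring with $\tilde\cA$ over $\Lambda$ therefore gives a fully faithful functor
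$$\Theta:\ \cG_{n-4}\to\Dc(Y),$$
which is equivariant under $S_P\times S_K$. Since $n-4\ge r-2$, Lemma~\ref{windows} shows that its image has an invariant full exceptional collection. By Lemma~\ref{local}(4), there are no morphisms from this image to $\mathbb S$.

It remains to show that a cuspidal object $F$ that is right orthogonal to the image of $\Theta$ lies in $\langle\mathbb S\rangle$. Twisting $\cA$ by powers of an ample line bundle on $X$, we see that $f_*(\tilde\cA^\vee\otimes F)=0$. So $F$ is supported over the points $g(z_R)$, and locally $\RHom(L_\mu,F)=0$ for all $\mu$.

For the $r-1$ values $r+|K|\le\mu\le n-2$, we have $L_\mu=\rho^{+*}\cO(n-2\mu)^+$. By the Koszul complex of $v_1,\ldots,v_{r-1}$, these $r-1$ consecutive line bundles locally generate the objects of their parity on $\cX^+$. Hence $\rho^+_*F=0$, and $F$ is generated by the objects (a) and (b).

Suppose that some $B_{R,\nu}$ occurs in the decomposition of $F$, and take $\nu$ maximal for this $R$. By Lemma~\ref{local}(4), the local complex $\RHom(L_\nu,F)$ is the multiplicity space of $B_{R,\nu}$. It is non-zero, which is a contradiction.
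\end{proof}

\section{The objects $E_l$}\label{central}

We now prove Theorem~\ref{structure}. From here on, cuspidality is taken with respect to all the points of $N$. Let $\cC=\Dc(\M_{0,N})$. Let $\pi:T_N=\M_{0,N\cup x}\to\M_{0,N}$ forget the root $x$, and let $\cR=\Dc(T_N)$. The functors $\pi^*$ and $\pi_*$ take $\cC$ and $\cR$ into each other.

\subsection{The boundary part}
For $3\le|J|\le n-3$ we have $\de_J=T_J\times T_{N\setminus J}$. Let $\cT\subseteq\cC$ be generated by the categories
$$i_{J*}\bigl(G_J^\nu\boxtimes\Dc(T_{N\setminus J})\bigr)$$
for all such $J$ and all their labels $\nu$.

\begin{lemma}\label{boundary}
The category $\cT$ has an s.o.d.\ with the components listed in Theorem~\ref{structure}(2).
\end{lemma}

\begin{proof}
Apply Proposition~\ref{rooted} to each $T_{N\setminus J}$. It shows that $\cT$ is generated by the sheaves $i_{J*}(G_J^\nu\boxtimes G_{N\setminus J}^{\nu'})$ and the categories $\Phi_\cJ(\Dc(\M_{m,K}^{\,\rm hl}))$. These are indexed by the families in Theorem~\ref{structure}(2). The functors are fully faithful by Lemma~\ref{types}.

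The proof of Lemma~\ref{order} gives semi-orthogonality, with one addition. It can now happen that $J$ and some $J'$ in $\cJ'$ cover $N$. But $\cJ'$ has a second member, which is disjoint from $J'$ and hence contained in $J$. So we are in Case~1 or Case~2 of that proof.
\end{proof}

\subsection{Degrees}
Let $\PP^1[N]$ be the Fulton--MacPherson space \cite{FM}, with its maps
$$s:\PP^1[N]\to\M_{0,N},\qquad e:\PP^1[N]\to(\PP^1)^N.$$
The map $s$ is $\SL_2$-invariant, so $\Psi=e_*s^*$ takes values in the $\SL_2$-equivariant derived category. Define $\Psi$ for $N\cup x$ in the same way.

The forgetful maps between Fulton--MacPherson spaces are universal curves. The maps $s$ and $e$ contract subtrees in their fibers. By flat base change, $\Psi$ commutes with $\pi_{j*}$ for $j\in N$, and with $\pi_*$ and $\pi^*$.

For $F\in\cR$, it follows that
$$\Psi(F)=\cO(-1)^{\boxtimes N}\boxtimes U(F),$$
where $U(F)$ is an equivariant complex on the copy of $\PP^1$ indexed by $x$. Its cohomology sheaves are homogeneous vector bundles, so they are filtered by line bundles $\cO(d)$. We call the integers $d$ that occur the {\em degrees} of $F$. Taking a weight space in the fiber of $U(F)$ gives an exact functor $m_d:\cR\to D^b(\mathrm{pt})$. An integer $d$ is a degree of $F$ if and only if $m_d(F)\ne0$.

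\begin{lemma}\label{degrees}
$ $
\begin{enumerate}
\item If $F\in\cR$ is supported on the boundary, then $U(F)=0$.
\item $U(G_N^\nu)=\cO(n-2\nu)$.
\item The degrees of a pull-back under $\pi$ are symmetric about $0$. The degrees of an object killed by $\pi_*$ are symmetric about $-1$.
\item If the degrees of $F$ lie in $[-l,l]$, then so do those of $\pi^*\pi_*F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $e$ is an isomorphism over the locus where the points of $N$ are distinct. A non-zero homogeneous bundle has full support, which gives (1).

The same remark shows that $U(G_N^\nu)$ is a line bundle, whose degree is that of $G_N^\nu$ on a smooth fiber of $\pi$. On this fiber $\psi$ has degree $n-2$, and each of the $n$ divisors $\de_{N\setminus j}$ has degree $1$. So the degree is $-(n-\nu)(n-2)+n(n-1-\nu)=n-2\nu$. This is (2).

In the two cases of (3), $U(F)$ is a complex of $\SL_2$-modules tensored with $\cO$ or with $\cO(-1)$, respectively. Part (4) holds because the cohomology of $\cO(d)$ is $V_d$, $0$ or $V_{-d-2}[-1]$.
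\end{proof}

Let $\cR_{[a,b]}\subseteq\cR$ consist of the objects whose degrees lie in $[a,b]$. In the s.o.d.\ of Proposition~\ref{rooted}, the functor $m_{n-2\nu}$ kills every component except $G_N^\nu$. So $\cR_{[a,b]}$ is generated by the components supported on the boundary together with the $G_N^\nu$ such that $n-2\nu\in[a,b]$. In particular, it is admissible. The possible degrees are $2-n,\,4-n,\ldots,n-4$.

\begin{proof}[Proof of Theorem~\ref{structure}]
For $l\equiv n\pmod2$, let $\cC_l$ consist of the objects $F\in\cC$ with $\pi^*F\in\cR_{[-l,l]}$. For negative $l$ this means that $U(\pi^*F)=0$. By Lemma~\ref{degrees}(3), we have $\cC_{n-4}=\cC$.

We claim that $\cC_l=\cT$ for $l<0$. The inclusion $\cT\subseteq\cC_l$ is Lemma~\ref{degrees}(1). Conversely, suppose that $U(\pi^*F)=0$. Then $\pi^*F$ is generated by objects $i_{J*}(G_J^\nu\boxtimes B)$, where $|N\setminus J|\ge2$ and $B$ is cuspidal with respect to $N\setminus J$. The push-forward of such an object is $i_{J*}(G_J^\nu\boxtimes\pi_*B)$.

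If $|N\setminus J|\ge3$, this push-forward lies in $\cT$. If $|N\setminus J|=2$, it vanishes, because $B$ is then a sum of shifts of $\cO(-1)$ on $\M_{0,4}$. Hence $F=\pi_*\pi^*F\in\cT$, as claimed.

Now let $0\le l\le n-4$. Mutate the line bundle $G_N^\nu$ of degree $l$ to the right past the other components of $\cR_{[-l,l]}$. This gives an exceptional object $\hat E$ with
$$\cR_{[-l,l]}=\langle\cR_{[-l,l-2]},\hat E\rangle.$$
It is the projection of an $S_N$-invariant object to an $S_N$-invariant component, so it is invariant.

Consider the exact triangle $\pi^*\pi_*\hat E\to\hat E\to Q$. By Lemma~\ref{degrees}(4), the degrees of $Q$ lie in $[-l,l]$. Since $\pi_*Q=0$, they are symmetric about $-1$. Therefore $Q\in\cR_{[-l,l-2]}$, and the map $\hat E\to Q$ is zero. So $Q[-1]$ is a direct summand of a pull-back and is killed by $\pi_*$, which forces $Q=0$.

Thus $\hat E=\pi^*E_l$, where $E_l=\pi_*\hat E$ is an $S_N$-invariant exceptional object of $\cC_l$. We have $\RHom(E_l,\cC_{l-2})=0$. If $F\in\cC_l$ and $\RHom(E_l,F)=0$, then $\pi^*F\in\cR_{[-l,l-2]}$. The degrees of $\pi^*F$ are symmetric about $0$, so $F\in\cC_{l-2}$. This proves that $\cC_l=\langle\cC_{l-2},E_l\rangle$.

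By induction on $l$, we obtain
$$\Dc(\M_{0,N})=\langle\cT,\ \ldots,\ E_{n-6},\ E_{n-4}\rangle.$$
Together with Lemma~\ref{boundary}, this proves Theorem~\ref{structure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{FI}]
By Theorems~\ref{LM} and~\ref{general}, every component in Theorem~\ref{structure} has a full exceptional collection invariant under its stabilizer. This proves Theorem~\ref{main}.

For the corollary, fix one such collection for each $n\ge4$. By invariance, it determines a collection in $\Dc(\M_{0,L})$ for every $n$-element set $L$. Let $\mathbb E_N$ consist of $\cO$ and the pull-backs of these collections for all $L\subseteq N$ with $|L|\ge4$. It is a full exceptional collection by \eqref{IE0}, and it is compatible with all injections by construction.
\end{proof}

\begin{thebibliography}{CKL}

\bibitem[BM]{BM} J.~Bergstr\"om and S.~Minabe, {\em On the cohomology of moduli spaces of (weighted) stable rational curves}, Math. Z. {\bf 275} (2013), 1095--1108.

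\bibitem[CT1]{CT1} A.-M.~Castravet and J.~Tevelev, {\em Derived category of moduli of pointed curves -- I}, arXiv:1708.06340.

\bibitem[CT2]{CT2} A.-M.~Castravet and J.~Tevelev, {\em Derived category of moduli of pointed curves -- II}, arXiv:2002.02889.

\bibitem[CKL]{CKL} J.~Choi, Y.-H.~Kiem and D.~Lee, {\em Representations on the cohomology of $\overline{\mathcal M}_{0,n}$}, arXiv:2203.05883.

\bibitem[FM]{FM} W.~Fulton and R.~MacPherson, {\em A compactification of configuration spaces}, Ann. of Math. {\bf 139} (1994), 183--225.

\bibitem[HL]{HL} D.~Halpern-Leistner, {\em The derived category of a GIT quotient}, J. Amer. Math. Soc. {\bf 28} (2015), 871--912.

\bibitem[Ha]{Ha} B.~Hassett, {\em Moduli spaces of weighted pointed stable curves}, Adv. Math. {\bf 173} (2003), 316--352.

\bibitem[Ku]{Ku} A.~Kuznetsov, {\em A simple counterexample to the Jordan--H\"older property for derived categories}, arXiv:1304.0903.

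\bibitem[Or]{Or} D.~Orlov, {\em Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. {\bf 41} (1993), 133--141.

\bibitem[Sa]{Sa} M.~Sanchez, {\em Derived categories of permutahedral and stellahedral varieties}, arXiv:2311.04203.

\bibitem[\v SV]{SVdB} \v S.~\v Spenko and M.~Van den Bergh, {\em Non-commutative resolutions of quotient singularities for reductive groups}, Invent. Math. {\bf 210} (2017), 3--67.

\end{thebibliography}

\end{document}
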